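\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Lang}{\mathcal{L}}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\pty}{par}

\title{Natural Colors of Infinite Words from Unions of Loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An $\omega$-regular language assigns a natural color to every infinite word.
Ehlers and Schewe, who introduced this notion, proved that the words of natural
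color at least $i$ are recognized by a good-for-games co-Büchi automaton, which
can be extracted from a deterministic parity automaton in polynomial time and
without adding states. Their theorem is the basis of the canonical
representation of $\omega$-regular languages by chains of co-Büchi automata.

We give a short, self-contained proof that needs no preprocessing of the parity
automaton. The accepting transitions of each level are the union of those loops
of the previous level that have the opposite parity. One greedy factorization
of the input word then yields both the good-for-games strategy and the
injection points required by the definition of natural colors.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

A representation of languages is most useful when it is canonical, small, and
cheap to compute. Over finite words, minimal deterministic automata have all
three qualities. Over infinite words, the same is true of deterministic weak
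automata~\cite{Loding01}, but their expressiveness is limited, and minimization
is already NP-hard for deterministic Büchi automata with state-based
acceptance~\cite{Schewe10}. Abu Radi and Kupferman~\cite{AK22} recovered all
three qualities for co-Büchi languages by using good-for-games
automata~\cite{HP06} with transition-based acceptance.

Ehlers and Schewe~\cite{ES22} carried this over to all $\omega$-regular
languages. They define the \emph{natural color} of a word in terms of a
language $L$ alone, and they represent $L$ by the chain
$L_0 \supseteq L_1 \supseteq \ldots$, where $L_i$ holds the words of natural
color at least $i$. Their main theorem turns a deterministic parity automaton
for $L$ into good-for-games co-Büchi automata for the languages $L_i$. Its
proof has four stages:
\begin{enumerate}
\item The automaton is \emph{structured}: transitions are redirected so that
  equivalent states lie in the same strongly connected component.
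\item It is \emph{streamlined} by a recoloring algorithm, which is shown to
  terminate and to preserve the language.
\item The resulting co-Büchi automata are shown to be good-for-games, using an
  order on run prefixes.
\item An induction identifies their languages. One direction analyzes the
  recoloring algorithm again, and the other finds injection points with
  König's lemma.
\end{enumerate}

In this paper, we prove the theorem with one lemma and a short induction. The
first two stages are replaced by a one-line definition of transition sets
$E_0 \supseteq E_1 \supseteq \ldots$ in the given automaton. As the automaton is
never changed, there is no transformation to verify. The third stage and the
search for injection points become a single argument (Lemma~\ref{lem:blocks}):
a greedy attempt to cut a word into blocks either gets stuck, and then yields an
accepting run, or goes on forever, and then yields the injection points.

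The resulting Theorem~\ref{thm:main} applies to every deterministic parity
automaton, and its proof uses no external result. To obtain the theorem in its
original wording, we afterwards check that streamlining computes exactly the
sets $E_i$. This also proves streamlining correct and shows that structuring
can be omitted. The definition of natural colors, the shape of the co-Büchi
automata, and the idea behind each direction of the induction come
from~\cite{ES22}. Section~\ref{sec:related} lists our other sources.

\section{Preliminaries}

Let $\Sigma$ be a finite alphabet. The \emph{suffix language} of
$L \subseteq \Sigma^\omega$ after $u \in \Sigma^*$ is
$u^{-1}L = \{w \in \Sigma^\omega \mid uw \in L\}$.

A \emph{parity automaton} $\A = (Q,\Sigma,\delta,q_0,\col)$ has a finite state
set $Q$, transitions $\delta \subseteq Q \times \Sigma \times Q$, an initial
state $q_0$, and a coloring $\col : \delta \to \NN$. A \emph{run} on an infinite
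word is a path from $q_0$ labeled by that word. The \emph{limit} of an infinite
path is the set of transitions that it takes infinitely often, and its
\emph{dominating color} is the least color in its limit. A run is
\emph{accepting} if this color is even, and $\Lang(\A)$ is the set of words with
an accepting run. We write $\A_q$ for $\A$ with initial state $q$. A
\emph{deterministic} parity automaton (\emph{DPA}) has exactly one transition
for each state and letter, and $\delta(q,u)$ denotes the state that it reaches
from $q$ by reading $u$.

A \emph{co-Büchi automaton} only has \emph{rejecting} transitions, of color $1$,
and \emph{accepting} transitions, of color $2$. It is \emph{good-for-games} (a
\emph{GCA}) if there is a strategy $f : \Sigma^* \to Q$ whose values on the
prefixes of any accepted word are the states of an accepting run on that word.

For the rest of the paper, we fix an arbitrary DPA
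$\A = (Q,\Sigma,\delta,q_0,\col)$ with language $L$ and greatest color $d$. We
write $q \sim r$ if $\Lang(\A_q) = \Lang(\A_r)$. A state $q$ \emph{fits} a finite
word $u$ if $\Lang(\A_q) = u^{-1}L$. Note that $\delta(q_0,u)$ fits $u$, and that
$\delta(q,v)$ fits $uv$ whenever $q$ fits $u$.

A \emph{loop} is the set of transitions of a non-empty closed path in $\A$,
which may repeat states and transitions. The limit of an infinite path in $\A$
is a loop, and so is the union of two loops that share a transition. The
\emph{components} of a set $E \subseteq \delta$ are the maximal loops contained
in $E$. The \emph{parity} $\pty(C)$ of a loop $C$ is its least color modulo $2$.
For an infinite word $w$, we put $\pty(w) = 0$ if $w \in L$ and $\pty(w) = 1$
otherwise. All congruences are modulo $2$.

\section{Towards a Proof without Preprocessing}

Informally, a word of natural color at least $i$ moves up to the next level if,
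whichever injection points are prescribed, some injection stays on level $i$
and has the parity of $i+1$. In an automaton, injecting words along closed paths
enlarges the limit of a run. This suggests a rule for transitions: a transition
of level $i$ moves up if it belongs to a loop of level $i$ that has the parity
of $i+1$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[thick,->]
\node[circle,draw] (p) at (0,0) {$p$};
\node[circle,draw] (q) at (3,0) {$q$};
\draw (-1,0) -- (p);
\path (p) edge[loop above] node {$a/0$} (p)
      (p) edge node[above] {$b/1$} (q)
      (q) edge[loop above] node {$a/2$} (q)
      (q) edge[loop right] node {$b/1$} (q);
\end{tikzpicture}
\caption{A DPA for the words with finitely many $b$s.}
\label{fig:example}
\end{figure}

In Figure~\ref{fig:example}, level $0$ holds all transitions. Level $1$ is the
union of the odd loops, so it holds the two transitions from $q$ to $q$. Level
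$2$ keeps only the one labeled $a$, and level $3$ is empty. The word $a^\omega$
has natural color $2$, although its run never leaves $p$. As in~\cite{ES22}, we
therefore let runs jump between equivalent states, here from $p$ to $q$. These
jumps also do the work of structuring, because it does not matter to them
whether two equivalent states lie in the same component.

\section{The Natural Color of a Word from Loops}

A \emph{factorization} $w = x_0x_1\ldots$ cuts an infinite word into non-empty
finite \emph{blocks}.\footnote{In~\cite{ES22}, a factorization is specified by
the infinite set of positions at which its blocks end.} An \emph{injection} for
this factorization is a word $w' = x_0u_0x_1u_1\ldots$ with $u_k \in \Sigma^*$
and
\[
(x_0\ldots x_k u_k)^{-1}L = (x_0\ldots x_k)^{-1}L \qquad\text{for all } k \in \NN .
\]
The word $w$ is always one of its own injections. By induction on $k$, the
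prefixes that precede the block $x_k$ in $w$ and in $w'$ have the same suffix
language.

\begin{definition}[Ehlers and Schewe~\cite{ES22}]
\label{def:natural}
A word $w$ is \emph{at home in color} $i \in \NN$ if it has a factorization for
which every injection $w'$ is at home in a color smaller than $i$ or satisfies
$\pty(w') \equiv \pty(w) \equiv i$. The \emph{natural color} of $w$ is the least
color in which it is at home.
\end{definition}

Let $L_i$ be the set of words that are not at home in any color smaller than
$i$, that is, the words of natural color at least $i$. Let
$W_i = \{w \in L_i \mid \pty(w) \not\equiv i\}$.

\begin{observation}
\label{obs:recursion}
A word $w \in L_i$ is in $L_{i+1}$ if and only if each of its factorizations has
an injection in $W_i$.
\end{observation}

Indeed, a factorization fails the condition of Definition~\ref{def:natural}
exactly if it has an injection $w' \in L_i$ such that $\pty(w') \not\equiv i$ or
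$\pty(w) \not\equiv i$. In the second case, $w$ itself is an injection in $W_i$.

\subsection{Filtering the Transitions of a DPA}

\begin{definition}
\label{def:levels}
Let $E_0 = \delta$, and let $E_{i+1}$ be the union of all loops
$C \subseteq E_i$ with $\pty(C) \not\equiv i$.
\end{definition}

Clearly $E_{i+1} \subseteq E_i$. By induction, all colors in $E_i$ are at least
$i$, because a loop in $E_i$ that contains the color $i$ has the parity of $i$.
In particular, $E_{d+1} = \emptyset$.

\subsection{From Transition Sets to Color-Recognizing GCAs}

\begin{definition}
For $E \subseteq \delta$, the co-Büchi automaton $\A[E]$ has the states $Q$, the
initial state $q_0$, and all transitions $(q,x,r)$ with $r \sim \delta(q,x)$.
The transitions in $E$ are accepting, and all others are rejecting.
\end{definition}

\begin{observation}
\label{obs:runs}
The runs of $\A[E]$ on $w$ do not depend on $E$. They are given by the state
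sequences that start in $q_0$ and in which every state fits the prefix of $w$
read so far. A run is accepting if and only if its limit $C$ is contained in
$E$. In that case, $C$ is a loop and $\pty(C) = \pty(w)$.
\end{observation}

For the last claim, write $w = uv$ such that the run only takes transitions in
$E$ after reading $u$. The rest of the run is the path of $\A$ on $v$ from a
state that fits $u$. Its dominating color is even exactly if $v \in u^{-1}L$.

\begin{lemma}
\label{lem:blocks}
For every $E \subseteq \delta$, the automaton $\A[E]$ is good-for-games, and
every word that it rejects has a factorization all of whose injections it
rejects.
\end{lemma}

\begin{proof}
We say that a state $q$ \emph{survives} a finite word $y$ if the path of $\A$
from $q$ labeled $y$ stays in $E$. We cut a word $w$ into blocks while reading
it. If $u$ is the concatenation of the blocks completed so far, the next block
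is the shortest continuation that is survived by no state that fits $u$. It is
non-empty, since some state fits $u$ and every state survives the empty word.

Order $Q$ linearly, with $q_0$ first. After reading the completed blocks $u$ and
the (possibly empty) beginning $y$ of an unfinished block, our strategy moves to
$\delta(q,y)$, where $q$ is the first state that fits $u$ and survives $y$. As
$\delta(q,y)$ fits $uy$, the strategy produces a run of $\A[E]$. There are two
cases.
\begin{itemize}
\item \emph{Some block is never finished.} As $y$ grows, the set of candidates
  for $q$ can only shrink, and it never becomes empty. So $q$ is eventually
  constant. From then on, the run follows the path of $\A$ from $q$, which stays
  in $E$. The strategy thus produces an accepting run.
\item \emph{We obtain a factorization $w = x_0x_1\ldots$.} Take any run on any
  injection $x_0u_0x_1u_1\ldots$. It starts reading $x_k$ in a state that fits
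  $x_0\ldots x_{k-1}$. This state does not survive $x_k$, so the run takes a
  transition outside $E$ while reading $x_k$. This holds for all $k$. Hence all
  injections are rejected, including $w$ itself.
\end{itemize}
Accepted words therefore fall under the first case, and rejected words under the
second.
\end{proof}

\begin{theorem}
\label{thm:main}
For every $i \in \NN$, the automaton $\A[E_i]$ is a GCA that accepts exactly the
words whose natural color for $L$ is at least $i$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:blocks}, it remains to prove $\Lang(\A[E_i]) = L_i$.

\smallskip\noindent\underline{Induction basis:}
The run of $\A$ on any word is an accepting run of $\A[E_0]$, and
$L_0 = \Sigma^\omega$.

\smallskip\noindent\underline{Induction step:}
Suppose that $\Lang(\A[E_i]) = L_i$. Both $\Lang(\A[E_{i+1}])$ and $L_{i+1}$ are
contained in $L_i$, so we consider a word $w \in L_i$ and apply
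Observation~\ref{obs:recursion}.

\smallskip\noindent\underline{Substep 1:} \emph{$\A[E_{i+1}]$ rejects $w$.}
Every word in $W_i$ has a run whose limit is a loop $C \subseteq E_i$ with
$\pty(C) \not\equiv i$, by the induction hypothesis and
Observation~\ref{obs:runs}. Such a loop is contained in $E_{i+1}$, so
$\A[E_{i+1}]$ accepts all of $W_i$. The factorization of $w$ given by
Lemma~\ref{lem:blocks} therefore has no injection in $W_i$, and
$w \notin L_{i+1}$.

\smallskip\noindent\underline{Substep 2:} \emph{$\A[E_{i+1}]$ accepts $w$.}
Let $\pi$ be an accepting run, with limit $C \subseteq E_{i+1}$, and choose a
transition of least color in $C$. It belongs to a loop $D \subseteq E_i$ with
$\pty(D) \not\equiv i$. So $C \cup D$ is a loop in $E_i$ with the same least
color as $D$.

Take any factorization of $w$. At all but finitely many ends of blocks, $\pi$ is
in a state of $C$. At each of these, splice into $\pi$ a closed path whose set
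of transitions is $C \cup D$. The inserted word leads from a fitting state back
to itself, so it preserves the suffix language. We thus obtain an injection $w'$
and a run on $w'$ with limit $C \cup D$. This run is accepting in $\A[E_i]$, so
$w' \in L_i$ and $\pty(w') = \pty(C \cup D) \not\equiv i$. Hence $w' \in W_i$,
and $w \in L_{i+1}$.
\end{proof}

The canonical representation follows as in~\cite{ES22}. Here, and only here, we
use a theorem of Abu Radi and Kupferman~\cite{AK22}: from a GCA, one can compute
in polynomial time an equivalent GCA that has the least possible number of
states and whose transition structure is determined by the language up to
isomorphism.

\begin{corollary}
Every word has a natural color, which is at most $d$ and is even if and only if
the word is in $L$. The canonical GCAs for the non-empty languages $L_i$ thus
form a canonical representation of $L$. They have at most $|Q|$ states each and
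can be computed from $\A$ in polynomial time.
\end{corollary}

\begin{proof}
As $E_{d+1}$ is empty, so is $L_{d+1}$. By Observation~\ref{obs:recursion},
$W_i \subseteq L_{i+1}$, so a word of natural color $i$ has the parity of $i$.

For the running time, we can assume $d < 2|\delta|$, by renumbering the colors
while keeping their order and parity. To compute $E_{i+1}$, we collect, for each
color $c \not\equiv i$, the components of $\{t \in E_i \mid \col(t) \geq c\}$ in
which $c$ occurs. The relation $\sim$ is computed in the same way in
$\A \times \A$: we have $q \not\sim r$ exactly if a loop is reachable from
$(q,r)$ whose least colors in the two coordinates differ in parity. We can
therefore build the automata $\A[E_i]$, drop the empty ones, and
apply~\cite{AK22} to the others.
\end{proof}

\subsection{Reading off the Statements for Streamlined Automata}

Ehlers and Schewe phrase their results in terms of \emph{streamlining}. This
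procedure maintains a set $G$ of transitions, initially $\delta$, and a counter
$i$, initially $0$. Until $G$ is empty, it repeats the following round.
\begin{enumerate}
\item[(a)] Every transition of $G$ that belongs to no loop in $G$ receives the
  new color $i$ and leaves $G$.
\item[(b)] In every component of $G$ that has the parity of $i$, the transitions
  of least color receive the new color $i$ and leave $G$. If there is no such
  component, $i$ is incremented.
\end{enumerate}
Let $\B$ be the automaton $\A$ with the new colors. The $i$th co-Büchi automaton
of~\cite{ES22} is $\B[F_i]$, where $F_i$ is the set of transitions of new color
at least $i$. There, $\A$ is required to be structured, but we do not need this
assumption.

\begin{lemma}
\label{lem:streamlining}
Streamlining terminates, $F_i = E_i$ for all $i$, and every state has the same
language in $\A$ and in $\B$.
\end{lemma}

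\begin{proof}
Suppose that $G = E_i$ when the counter reaches $i$, as is the case for $i = 0$.
While the counter is $i$, a loop $C \subseteq G$ with $\pty(C) \not\equiv i$ loses
no transition. This is clear for~(a). For~(b), a loop that contains a transition
of least color in its component has the parity of that component. So $E_{i+1}$
stays inside $G$. Every round that keeps the counter removes a transition, so
there is a last round with counter $i$. After it, $G$ is a (possibly empty)
union of components that do not have the parity of $i$, and thus $G = E_{i+1}$.

The new color $i$ is therefore given exactly to $E_i \setminus E_{i+1}$, and the
procedure stops because $E_{d+1} = \emptyset$. A loop whose least new color is
$i$ is contained in $E_i$ but not in $E_{i+1}$, so it has the parity of $i$
in~$\A$. Hence all loops keep their parity, and all states keep their language.
\end{proof}

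A \emph{co-run} of $\B$ on $w$ follows the run on $w$ for a non-empty prefix,
switches once to an equivalent state, and continues deterministically from
there. We can now state the main theorem of~\cite{ES22} and its corollary in
their original form.\footnote{In the arXiv version of~\cite{ES22}, the theorem
paraphrases ``natural color at least $i$'' in parentheses as ``at home in color
$i$''. This paraphrase should not be read literally: every word has natural
color at least $0$, but no word outside $L$ is at home in color $0$.}

\begin{corollary}
The automaton $\B[F_i]$ is a GCA that accepts a word if and only if its natural
color for $\Lang(\B)$ is at least $i$. The natural color of a word is the
greatest dominating color of its co-runs in $\B$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:streamlining}, $\Lang(\B) = L$ and $\B[F_i] = \A[E_i]$, so the
first claim is Theorem~\ref{thm:main}. By Observation~\ref{obs:runs}, $\B[F_i]$
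accepts $w$ exactly if $w = uv$ for some non-empty $u$ such that the path of
$\B$ on $v$ from some state that fits $u$ eventually stays in $F_i$. This says
that $w$ has a co-run with dominating color at least $i$.
\end{proof}

\section{Related Work}
\label{sec:related}

The closest work is~\cite{ES22} itself. The automata $\A[E]$ are those of Ehlers
and Schewe with the set of accepting transitions made a parameter. Their proof
also injects cycles in one direction and, in the other, separates the injection
points by segments on which every run takes a rejecting transition. What we add
is that these two moves can be made directly on the sets $E_i$ of an unmodified
DPA, and that choosing the segments greedily settles the good-for-games property
at the same time. The greedy blocks are an instance of the breakpoint
construction of Miyano and Hayashi~\cite{MH84}. Resolving nondeterminism by
following a run that has avoided rejecting transitions is a familiar idea, see
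Kuperberg and Skrzypczak~\cite{KS15}.

Nested loops of alternating parity go back to Wagner~\cite{Wagner79} and to the
flowers of Niwiński and Walukiewicz~\cite{NW98}. By
Lemma~\ref{lem:streamlining}, the sets $E_i$ describe a known normal form, namely
the transition-based version of the coloring of Carton and
Maceiras~\cite{CM99}. The loops of this normal form are studied by Bohn and
Löding~\cite{BL24} and, through the alternating cycle decomposition, by Casares,
Colcombet, Fijalkow, and Lehtinen~\cite{CCFL24}. Our proof uses the defining
property of the sets $E_i$ in place of the theory of this normal form.

Ehlers and Khalimov~\cite{EK26} take the recursion of
Observation~\ref{obs:recursion} as their definition of the chain, and they too
build each level from the previous one. They start from weak alternating
automata and use products and subset constructions, obtaining doubly exponential
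bounds. For the polynomial translation from DPAs, both they and
Ehlers~\cite{Ehlers26} refer to~\cite{ES22}. Rerailing automata~\cite{Ehlers25}
and layered automata~\cite{CLW26} are later models that represent a language by
a single automaton and admit polynomial-time minimization. We use no results
about them.

\section{Conclusion}

The recursion that defines natural colors on words has an exact counterpart on
the transitions of any DPA: keep the loops of the opposite parity, and repeat.
The two recursions agree for two reasons. Injections can enlarge the limit of a
run to any loop that contains it, and injections between greedily chosen blocks
cannot turn a rejected word into an accepted one. These two facts suffice to
obtain the canonical chain of co-Büchi automata from a DPA as it is given.

\begin{thebibliography}{99}

\bibitem{AK22}
B.~Abu Radi and O.~Kupferman.
Minimization and canonization of GFG transition-based automata.
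\emph{Logical Methods in Computer Science}, 18(3), 2022.

\bibitem{BL24}
L.~Bohn and C.~Löding.
Constructing deterministic parity automata from positive and negative examples.
\emph{TheoretiCS}, 3, 2024. arXiv:2302.11043.

\bibitem{CM99}
O.~Carton and R.~Maceiras.
Computing the Rabin index of a parity automaton.
\emph{RAIRO Theoretical Informatics and Applications}, 33(6), 1999.

\bibitem{CCFL24}
A.~Casares, T.~Colcombet, N.~Fijalkow, and K.~Lehtinen.
From Muller to parity and Rabin automata: Optimal transformations preserving
(history) determinism.
\emph{TheoretiCS}, 3, 2024. arXiv:2305.04323.

\bibitem{CLW26}
A.~Casares, C.~Löding, and I.~Walukiewicz.
Layered automata: A canonical model for automata over infinite words.
arXiv:2601.15940, 2026.

\bibitem{Ehlers25}
R.~Ehlers.
Rerailing automata.
arXiv:2503.08438, 2025.

\bibitem{Ehlers26}
R.~Ehlers.
How concise are chains of co-Büchi automata?
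arXiv:2603.19806, 2026.

\bibitem{EK26}
R.~Ehlers and A.~Khalimov.
A naturally-colored translation from LTL to parity and COCOA.
In \emph{LICS}, 2026. arXiv:2410.01021.

\bibitem{ES22}
R.~Ehlers and S.~Schewe.
Natural colors of infinite words.
In \emph{FSTTCS}, 2022. arXiv:2207.11000.

\bibitem{HP06}
T.~A.~Henzinger and N.~Piterman.
Solving games without determinization.
In \emph{CSL}, 2006.

\bibitem{KS15}
D.~Kuperberg and M.~Skrzypczak.
On determinisation of good-for-games automata.
In \emph{ICALP}, 2015.

\bibitem{Loding01}
C.~Löding.
Efficient minimization of deterministic weak $\omega$-automata.
\emph{Information Processing Letters}, 79(3), 2001.

\bibitem{MH84}
S.~Miyano and T.~Hayashi.
Alternating finite automata on $\omega$-words.
\emph{Theoretical Computer Science}, 32, 1984.

\bibitem{NW98}
D.~Niwiński and I.~Walukiewicz.
Relating hierarchies of word and tree automata.
In \emph{STACS}, 1998.

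\bibitem{Schewe10}
S.~Schewe.
Beyond hyper-minimisation---minimising DBAs and DPAs is NP-complete.
In \emph{FSTTCS}, 2010.

\bibitem{Wagner79}
K.~Wagner.
On $\omega$-regular sets.
\emph{Information and Control}, 43(2), 1979.

\end{thebibliography}

\end{document}
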